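\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{Erd\H os--Gallai bounds for directed paths with a prescribed start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bai and Wu recently showed that in a connected Eulerian digraph with average degree $d$, every vertex starts a directed path of length $cd$, where $c$ is a small absolute constant. We prove that if the edges can be partitioned into cycles of length at most $k$, then every vertex starts a path of length at least $d-k+1$. This is best possible for $k=2$. Without any assumption on the cycles, our result gives a path of length at least $\max\{d/2,\,d-7\sqrt n\}$ from every vertex, where $n$ is the number of vertices. The same method yields a sharp extension of the Erd\H os--Gallai path theorem to all digraphs, Eulerian or not. We also find a cycle of length $(1-o(1))d$ when $k=o(\sqrt d)$.
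\end{abstract}

\section{Introduction}

One of the oldest questions in Extremal Combinatorics asks how many edges force a long path or a long cycle. For graphs it was answered by Erd\H os and Gallai \cite{EG59}: average degree $d$ forces a path of length at least $d$, and $m\geq n$ edges on $n$ vertices force a cycle of length at least $2m/(n-1)$. If the graph is connected, the second statement also gives a path of length at least $2m/(n-1)-1$ from every vertex.

Here we study the directed versions of these statements. Our digraphs are finite and have no loops or multiple edges, although they may contain both $uv$ and $vu$. Paths and cycles are always directed, and a single vertex is a path of length zero. The \emph{average degree} of a digraph with $n$ vertices and $m$ edges is $m/n$. Density alone forces nothing, as one sees by orienting a complete bipartite graph from one side to the other. The usual remedy is to assume that the digraph is \emph{Eulerian}, meaning that $d^+(v)=d^-(v)$ for every vertex $v$. Connectivity is not part of this definition, but a connected Eulerian digraph is automatically strongly connected. A digraph is Eulerian precisely when it has a \emph{cycle decomposition}, that is, a partition of its edge set into cycles. Undirected graphs correspond to the case where all these cycles have length two.

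Bollob\'as and Scott \cite{BS96} conjectured that Eulerian digraphs of average degree $d$ have cycles of length $\Omega(d)$. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} proved the bound $\Omega(d^{1/2})$, and asked whether in the connected case every vertex starts a path of length $\Omega(d)$. For the latter problem, Janzer, Sudakov and Tomon \cite{JST} obtained $\Omega(d^{1/2+1/40})$. When the starting vertex may be chosen freely, Knierim, Larcher and Martinsson \cite{KLM} found a path of length $\Omega(d/\log d)$. The optimal bound $d$ for this version appears in a paper of Mubayi and Verstra\"ete \cite{MV}, who attribute the proof to GPT-6 Astra; see also Riordan and Scott \cite{RS}. That argument averages over the starting vertex and does not allow one to prescribe it. Very recently, Bai and Wu \cite{BW} proved the Bollob\'as--Scott conjecture, and so also answered the question from \cite{HMSSY}. The constant given by their proof is at most $1/120$.

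What remains is to decide whether the Erd\H os--Gallai bounds themselves survive. Our main result shows that the bound for paths from a given vertex does, up to an additive error which is controlled by any one cycle decomposition.

\begin{theorem}\label{thm:rooted}
Let $G$ be a connected Eulerian digraph with $n\geq 2$ vertices and $m$ edges. Fix a cycle decomposition of $G$, and let $L$ be the total length of its $n-1$ longest cycles (of all its cycles, if there are fewer). Then every vertex of $G$ starts a path of length at least
$$\frac{m-L}{n-1}+1.$$
In particular, if $G$ has a decomposition into cycles of length at most $k$, then every vertex starts a path of length at least $\frac{m}{n-1}-k+1$.
\end{theorem}

For $k=2$ this is exactly the undirected bound. It is attained by any number of complete digraphs of order $t$ sharing one vertex $v$, since then $m=t(n-1)$ and a longest path from $v$ has length $t-1$. For $k=o(d)$ the theorem has the optimal leading constant $1$, with no restriction on the order or the maximum degree. It also has the following unconditional consequence.

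\begin{corollary}\label{cor:rooted}
In a connected Eulerian digraph with $n$ vertices and average degree $d$, every vertex starts a path of length at least $\max\{d/2,\ d-7\sqrt n\}$.
\end{corollary}

Our second result removes the Eulerian assumption from the path theorem altogether. The \emph{excess} of a vertex $v$ is $\ex(v)=d^+(v)-d^-(v)$. Given edge weights $w$, we write $w(H)$ for the total weight of a subgraph $H$.

\begin{theorem}\label{thm:all}
Let $G$ be any digraph, let $w\colon E(G)\to\mathbb R$, and let $\ell(v)$ be the maximum weight of a path starting at $v$. Then
$$w(G)\leq \sum_{v\in V(G)}\max\{1,\ex(v)\}\,\ell(v).$$
Equivalently, there are random paths $P_v$, with $P_v$ starting at $v$, such that every edge $e$ satisfies $\sum_v\max\{1,\ex(v)\}\,\mathbb P(e\in P_v)=1$.
\end{theorem}

With unit weights, equality holds for complete digraphs and also for the one-way complete bipartite graphs mentioned above. The averaging argument of \cite{MV} would give the coefficient $1+\max\{0,\ex(v)\}$. Theorem \ref{thm:all} says that the first unit of excess costs nothing, and this too is tight, as shown by a complete digraph together with a sink receiving an edge from every other vertex. The second form of the theorem is a fractional, directed analogue of Li's theorem on perfect path double covers \cite{Li}. The paths cannot always be chosen deterministically, because the complete digraph on three vertices has no decomposition into three paths.

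Finally, combining the Eulerian case of Theorem \ref{thm:all} with an idea of Bai and Wu, we obtain the optimal constant in the Bollob\'as--Scott conjecture when there is a decomposition into cycles of length $o(\sqrt d)$.

\begin{theorem}\label{thm:cycle}
Let $G$ be a digraph of average degree $d>0$ which has a decomposition into cycles of length at most $k$. Then $G$ contains a cycle of length at least $d-3k\sqrt d$.
\end{theorem}

We do not determine the optimal constants for arbitrary Eulerian digraphs, either for cycles or for paths from a given vertex. We return to this in the last section.

\section{Overview of the proof}

Give every vertex $u$ a real \emph{height} $h(u)$, and define the \emph{gain} of an edge $yz$ by
\begin{equation}\label{eq:gain}
g_h(yz)=w(yz)+h(z)-h(y).
\end{equation}
The gains around a cycle add up to its weight. Changing the heights therefore moves weight around the cycles of the digraph without changing the total. Raising a vertex makes its outgoing edges lighter and its incoming edges heavier.

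For fixed heights, we grow paths backwards from their endpoints. Each unprocessed vertex remembers the heaviest path found from it so far, and we always process the vertex for which this weight minus its height is largest. Suppose that $y$ is waiting and one of its outneighbours $z$ is processed. As $z$ was preferred to $y$, the path of $y$ improves by at least $g_h(yz)$. Hence the vertex that is processed last collects the gains of all its outgoing edges, except possibly the one through which it was first reached. So if there is no heavy path, then for every choice of heights some vertex has small total outgoing gain, apart from one edge.

The second step is to exchange the quantifiers, and find a single choice of heights which works for all vertices at once. For Theorem \ref{thm:rooted} we do this with the Knaster--Kuratowski--Mazurkiewicz lemma. Summing over the vertices then bounds the number of edges, and the $n-1$ exceptional edges account for the term $L$. In Theorem \ref{thm:all} the paths may end anywhere, so no exceptional edge is needed, and the quantifiers can be exchanged by convexity and induction.

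The search is related to the greedy arguments for heavy paths of Frieze, McDiarmid and Reed \cite{FMR} and of Bollob\'as and Scott \cite{BS96}; the latter was applied to Eulerian digraphs in \cite{KLM}. Vertex terms which cancel by the Eulerian condition also occur in \cite{MV} and \cite{BW}, where they are averages over random orderings.

\section{The key lemmas and some preliminaries}

We write $N^+(u)$ for the set of outneighbours of $u$, and $g_h^+(e)=\max\{0,g_h(e)\}$. Summing \eqref{eq:gain} over all edges gives
\begin{equation}\label{eq:sum}
w(G)=\sum_{e\in E(G)}g_h(e)+\sum_{u\in V(G)}\ex(u)h(u).
\end{equation}

It is convenient to reward a path for its endpoint. Given $b\colon V(G)\to\mathbb R\cup\{-\infty\}$, the \emph{value} of a path $P$ ending at $z$ is $w(P)+b(z)$. Let $\ell_b(u)$ be the maximum value of a path starting at $u$.

Suppose now that all weights equal $1$ and that a cycle decomposition $\mathcal C$ of $G$ is given. For an edge $e$ of a cycle $C\in\mathcal C$, define its \emph{share} by
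$$x_h(e)=|C|\cdot\frac{g_h^+(e)}{\sum_{f\in E(C)}g_h^+(f)}.$$
The denominator is at least $\sum_{f\in E(C)}g_h(f)=|C|$. Thus $x_h(e)$ is a continuous function of $h$, and
\begin{equation}\label{eq:share}
0\leq x_h(e)\leq g_h^+(e),\qquad \sum_{e\in E(C)}x_h(e)=|C|.
\end{equation}
Let $X_h(u)$ be the sum, and $M_h(u)$ the maximum, of the shares of the edges leaving $u$.

Each of our theorems rests on one of the following three lemmas.

\begin{lemma}\label{lemma:rooted}
Let $G$ be a connected Eulerian digraph on $n\geq 2$ vertices with a given cycle decomposition. Let $v\in V(G)$, and let $\ell$ be the maximum length of a path ending at $v$. Then there is $h\colon V(G)\to\mathbb R$ such that $X_h(v)=0$, and $X_h(u)\leq \ell-1+M_h(u)$ for every $u\neq v$.
\end{lemma}

\begin{lemma}\label{lemma:all}
Let $G$ be a digraph, and let $w\colon E(G)\to\mathbb R$ and $b\colon V(G)\to\mathbb R$. Then there is $h\colon V(G)\to\mathbb R$ such that every vertex $u$ satisfies
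$$h(u)\geq b(u)\qquad\text{and}\qquad h(u)+\sum_{z\in N^+(u)}g_h^+(uz)\leq \ell_b(u).$$
\end{lemma}

\begin{lemma}\label{lemma:closing}
Let $G$ be a connected Eulerian digraph with $n$ vertices and average degree $d>2$, and let $\mathcal C$ be a cycle decomposition of $G$. Then one can delete the edges of at most $3n\sqrt d$ cycles of $\mathcal C$ so that every remaining path of positive length is contained in a cycle of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
After reversing all edges, it is enough to bound the maximum length $\ell$ of a path ending at a given vertex $v$. Take $h$ from Lemma \ref{lemma:rooted}. For each $u\neq v$, choose an edge leaving $u$ whose share is $M_h(u)$. These $n-1$ edges are distinct and lie on at most $n-1$ cycles of the decomposition, so by \eqref{eq:share} their shares add up to at most $L$. Using \eqref{eq:share} once more,
$$m=\sum_{u\in V(G)}X_h(u)\leq (n-1)(\ell-1)+L,$$
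which rearranges to the desired bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rooted}]
We may assume that $n\geq2$. Let $\ell$ be the maximum length of a path starting at a given vertex $v$. Take any cycle decomposition, and let $k$ be the length of its longest cycle. Following a shortest path from $v$ to this cycle and then going around it shows that $\ell\geq k-1$. Theorem \ref{thm:rooted} gives $\ell\geq d-k+1$. Adding the two inequalities, we get $\ell\geq d/2$.

For the other bound we use a result of \cite{HMSSY}: an Eulerian digraph with $n$ vertices and $m'>0$ edges has a cycle of length at most $6n^2/m'$. Put $t=\sqrt{12n}$. As long as more than $t(n-1)\geq tn/2$ edges remain, remove a cycle of length at most $12n/t=t$. Then decompose the remaining edges into cycles arbitrarily. This decomposition has $L\leq 2t(n-1)$, so $\ell\geq d-2t\geq d-7\sqrt n$.
\end{proof}

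\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Lemma \ref{lemma:all} with $b=0$, so that $\ell_b=\ell$. The heights we obtain satisfy $0\leq h(u)\leq\ell(u)$. By \eqref{eq:sum},
$$w(G)\leq\sum_u\bigl(\ell(u)+(\ex(u)-1)h(u)\bigr)\leq\sum_u\max\{1,\ex(u)\}\,\ell(u).$$
For the second form, let $Q_u\subset\mathbb R^{E(G)}$ be the convex hull of the incidence vectors of the paths starting at $u$, and consider the polytope $Q=\sum_u\max\{1,\ex(u)\}Q_u$. The right hand side above is the maximum of $\langle w,q\rangle$ over $q\in Q$. By the separation theorem, the inequality holds for all $w$ if and only if the all-ones vector lies in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
We may assume that $d>9k^2$, as otherwise the bound is not positive. In this range $d-3k\sqrt d$ is increasing in $d$, so by passing to a component of largest average degree we may assume that $G$ is connected. Let $n=|V(G)|$. The digraph left by Lemma \ref{lemma:closing} is Eulerian and has at least $(d-3k\sqrt d)n$ edges. By Theorem \ref{thm:all} with unit weights, it has a path of length at least $d-3k\sqrt d$, and this path lies on a cycle of $G$.
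\end{proof}

We end this section with the two tools needed for the key lemmas. The first one is classical.

\begin{lemma}[Knaster--Kuratowski--Mazurkiewicz \cite{KKM}]\label{lemma:kkm}
Let $V$ be a non-empty finite set, let $T>0$, and let $\Delta$ be the simplex of all $h\colon V\to[0,\infty)$ with $\sum_u h(u)=T$. Let $A_u$, $u\in V$, be closed subsets of $\Delta$. Suppose that every $h\in\Delta$ belongs to $A_u$ for some $u$ with $h(u)>0$. Then the sets $A_u$ have a common point.
\end{lemma}

The second one is the search described in the overview.

\begin{lemma}\label{lemma:search}
Let $G$ be a digraph with real edge weights $w$ and real heights $h$. Let $b\colon V(G)\to\mathbb R\cup\{-\infty\}$ be such that $\ell_b(u)$ is finite for every $u$. Then there are an ordering of $V(G)$, whose first vertex has finite $b$, and a function $D\colon V(G)\to\mathbb R$ with the following properties.
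\begin{enumerate}[label=(\alph*)]
\item For every vertex $y$, $D(y)$ is the value of a path starting at $y$.
\item Let $z_1,\dots,z_t$ be the outneighbours of $y$ which precede $y$, listed in order. Then for every $1\leq j\leq t$,
$$D(y)\geq D(z_j)+w(yz_j)+\sum_{i=j+1}^t g_h^+(yz_i).$$
\item Suppose that from every vertex there is a path, using only edges of non-negative gain, to a vertex $u$ with $h(u)=b(u)$. Then $D(y)\geq h(y)$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start, all vertices are unprocessed and $D=b$. In each step, choose an unprocessed vertex $z$ maximising $D(z)-h(z)$ and declare it processed. Then, for every unprocessed $y$ with $yz\in E(G)$, replace $D(y)$ by
$$\max\{D(y),\ D(z)+w(yz)\}.$$
Order the vertices as they are processed. The label $D(y)$ never decreases, and it does not change after $y$ has been processed.

We first check by induction that the chosen vertex always has a finite label. Take any unprocessed vertex, and a path from it to a vertex with finite $b$. Either the last vertex of this path is unprocessed, or the path contains an edge from an unprocessed vertex to a processed one. In both cases some unprocessed vertex has a finite label, and therefore so does the chosen vertex.

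At all times, a finite label $D(y)$ is the value of a path starting at $y$ all of whose other vertices are processed. Indeed, when $D(y)$ is increased because of $z$, the path of $z$ consists of processed vertices only. It therefore avoids $y$, and we may put the edge $yz$ in front of it. This proves (a).

For (b), note that $D(y)\geq D(z_j)+w(yz_j)$ once $z_j$ has been processed. Let $i>j$, and let $a$ be the label of $y$ at the moment when $z_i$ is chosen. Since $y$ is still unprocessed, $D(z_i)-h(z_i)\geq a-h(y)$. This is the same as
$$D(z_i)+w(yz_i)\geq a+g_h(yz_i).$$
Hence this step increases the label of $y$ by at least $g_h^+(yz_i)$, and (b) follows by summing over $i$.

For (c), we show by induction that the chosen vertex has $D-h\geq0$. Take any unprocessed vertex and the path provided by the assumption. If its last vertex $u$ is unprocessed, then $D(u)\geq b(u)=h(u)$. Otherwise the path has an edge $yz$ with $y$ unprocessed and $z$ processed, and then $D(y)\geq h(z)+w(yz)\geq h(y)$. In both cases some unprocessed vertex has $D-h\geq0$, so the chosen one does as well.
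\end{proof}

\section{The proofs of the key lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:rooted}]
Let $\Delta$ be the simplex of all $h\colon V(G)\to[0,\infty)$ with $\sum_uh(u)=n^2$. Put
$$A_v=\{h\in\Delta: X_h(v)=0\},\qquad A_u=\{h\in\Delta: X_h(u)\leq\ell-1+M_h(u)\}\quad(u\neq v).$$
These sets are closed because the shares are continuous. We want a common point, so by Lemma \ref{lemma:kkm} it suffices to fix $h\in\Delta$ and find a vertex $y$ with $h(y)>0$ and $h\in A_y$.

\medskip
\noindent\textbf{Claim.} There is a non-empty set $S\subset V(G)$ such that $h$ is positive on $S$, and every edge from $S$ to $V(G)\setminus S$ has share zero.

\medskip
\noindent\textbf{Proof of Claim.} If $h$ is positive everywhere, take $S=V(G)$. Otherwise the smallest height is $0$ and the largest is at least $n$. So when the $n$ heights are listed in increasing order, two consecutive ones differ by at least $1$. Let $S$ consist of the vertices above this gap. An edge $yz$ with $y\in S$ and $z\notin S$ has $g_h(yz)=1+h(z)-h(y)\leq0$, so its share is zero. $\Box$

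\medskip
If $S=\{v\}$, then $X_h(v)=0$ and we take $y=v$. Assume that $S\neq\{v\}$. Apply Lemma \ref{lemma:search} with unit weights, with $b(v)=0$, and with $b(u)=-\infty$ for $u\neq v$. This is allowed because $G$ is strongly connected. The ordering begins with $v$. By (a), each $D(u)$ is the length of a path from $u$ to $v$, so $0\leq D(u)\leq\ell$.

Let $y$ be the last vertex of $S$ in the ordering; then $y\neq v$ and $h(y)>0$. If $X_h(y)=0$, then $h\in A_y$ since $\ell\geq1$. Otherwise, let $z_1,\dots,z_t$ be the outneighbours of $y$ which precede it, listed in order. Every other outneighbour of $y$ lies outside $S$. Hence $X_h(y)=\sum_{i=1}^t x_h(yz_i)$, and in particular $t\geq1$. By (b) with $j=1$ and by \eqref{eq:share},
$$\ell\geq D(y)\geq 1+\sum_{i=2}^tx_h(yz_i)\geq 1+X_h(y)-M_h(y).$$
Thus $h\in A_y$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:all}]
We use induction on the number of vertices. For a single vertex, take $h=b$. In general, put
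$$\Phi_u(h)=h(u)+\sum_{z\in N^+(u)}g_h^+(uz)-\ell_b(u).$$
Each $\Phi_u$ is continuous and convex, and $\Phi_u(h)\geq h(u)-\ell_b(u)$. Hence $\max_u\Phi_u(h)$ attains a minimum $\tau$ over all $h$ with $h\geq b$ pointwise. Call $h\geq b$ \emph{optimal} if it attains this minimum. We need to show that $\tau\leq0$, so suppose that $\tau>0$.

\medskip
\noindent\textbf{Claim.} If $h$ is optimal, then $\Phi_z(h)=\tau$ for every vertex $z$.

\medskip
\noindent\textbf{Proof of Claim.} Assume that $\Phi_z(h)<\tau$. On $G-z$, define $b'(y)=\max\{b(y),w(yz)+b(z)\}$ if $yz\in E(G)$, and $b'(y)=b(y)$ otherwise. Consider a path of $G-z$ starting at $u$. Its value with respect to $b'$ equals the value with respect to $b$ of either the same path or its extension to $z$. So this value is at most $\ell_b(u)$.

Let $h'$ be given by the induction hypothesis for $G-z$ and $b'$, and extend it by $h'(z)=b(z)$. Then $h'\geq b$, and every edge $yz$ satisfies $g_{h'}(yz)\leq w(yz)+b(z)-b'(y)\leq0$. It follows that $\Phi_u(h')\leq0$ for all $u\neq z$.

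Now let $h''=(1-\eps)h+\eps h'$ with $0<\eps<1$. By convexity, $\Phi_u(h'')\leq(1-\eps)\tau<\tau$ for $u\neq z$. By continuity, $\Phi_z(h'')<\tau$ if $\eps$ is small. Since $h''\geq b$, this contradicts the definition of $\tau$. $\Box$

\medskip
Fix an optimal $h$. Let $S$ be the set of vertices from which there is no path, using only edges of non-negative gain, to a vertex where $h=b$. Then $h>b$ on $S$, and every edge from $S$ to its complement has negative gain. Suppose that $S$ is non-empty, and lower all heights in $S$ by an $\eps>0$ small enough to preserve these two properties. For $u\in S$, this decreases $\Phi_u$ by exactly $\eps$. For $u\notin S$, it does not increase $\Phi_u$. The new heights are therefore optimal, but they violate the claim. Hence $S$ is empty.

Apply Lemma \ref{lemma:search}. As $S$ is empty, (c) gives $D\geq h$. Let $y$ be the last vertex of the ordering, and list all its outneighbours in order as $z_1,\dots,z_t$. If no edge leaving $y$ has positive gain, then $\Phi_y(h)=h(y)-\ell_b(y)\leq D(y)-\ell_b(y)\leq0$. Otherwise, let $j$ be the first index with $g_h(yz_j)>0$. By (a) and (b),
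$$\ell_b(y)\geq D(y)\geq h(z_j)+w(yz_j)+\sum_{i=j+1}^tg_h^+(yz_i)=h(y)+\sum_{i=1}^tg_h^+(yz_i).$$
In both cases $\Phi_y(h)\leq0<\tau$, which contradicts the claim.
\end{proof}

The distance functions and the injection in the next proof are due to Bai and Wu \cite[Lemma 3.1]{BW}. We use a sparse random set where they use density $1/2$, and we delete cycles where they subdivide paths.

\begin{proof}[Proof of Lemma \ref{lemma:closing}]
Fix a vertex $r$, let $p=\sqrt{2/d}$, and let $R$ contain each vertex independently with probability $p$. The \emph{cost} of a path from $r$ to $v$, or from $v$ to $r$, is the number of its vertices outside $R\cup\{v\}$. Let $\alpha_R(v)$ be the minimum cost of a path from $r$ to $v$, and let $\beta_R(v)$ be the minimum cost of a path from $v$ to $r$. Call an edge $uv$ \emph{rising} if $\alpha_R(u)<\alpha_R(v)$.

Fix $v$. Consider a pair $(R,u)$ for which $uv$ is a rising edge. Then $u\notin R$, and the set $R'=R\cup\{u\}$ satisfies $\alpha_{R'}(v)\leq\alpha_R(u)<\alpha_R(v)$. A path avoiding $u$ has the same cost for $R$ and $R'$, so every path from $r$ to $v$ which is cheapest for $R'$ contains $u$. Among these cheapest paths take one with the fewest edges, breaking ties by a fixed rule. Its penultimate vertex is $u$, since otherwise the edge $uv$ would shorten it without increasing its cost. Thus $R'$ determines the pair $(R,u)$. The probability of $R$ is $(1-p)/p$ times that of $R'$, so the expected number of rising edges entering $v$ is at most $1/p$.

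A cycle on which $\alpha_R$ is not constant contains a rising edge. The expected number of such cycles in $\mathcal C$ is therefore at most $n/p$. By reversing the edges, the same holds for $\beta_R$. Each vertex $u$ lies on $d^+(u)$ cycles of $\mathcal C$, so the expected number of cycles meeting $R$ is at most $pdn$. Hence we can fix $R$ such that at most
$$2n/p+pdn=2n\sqrt{2d}\leq3n\sqrt d$$
cycles of $\mathcal C$ are of one of these three kinds. Delete their edges.

Let $P$ be a remaining path from $x$ to $y$, where $x\neq y$. It avoids $R$, and both $\alpha_R$ and $\beta_R$ are constant on it. A cheapest path from $r$ to $x$ contains no vertex $u\neq x$ of $P$, as that would give $\alpha_R(x)\geq\alpha_R(u)+1$. Likewise, a cheapest path from $y$ to $r$ contains no vertex of $P$ other than $y$. The union of these two paths contains a path from $y$ to $x$ with no internal vertex on $P$, and this closes $P$ into a cycle.
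\end{proof}

\section{Concluding remarks}

Lemma \ref{lemma:all} contains more than we have used. With $b=0$, a vertex $u$ of minimum height satisfies $\sum_{z\in N^+(u)}w(uz)\leq\ell(u)$. This recovers the theorem of Bollob\'as and Scott \cite{BS96} that a digraph in which every vertex has total outgoing weight at least $1$ contains a path of weight at least $1$. The lemma also applies to an arbitrary non-negative circulation $f$. Since $\sum_ef(e)w(e)=\sum_ef(e)g_h(e)$, we get
$$\sum_{e\in E(G)}f(e)w(e)\leq\sum_{u\in V(G)}\ell(u)\max_{z\in N^+(u)}f(uz),$$
where an empty maximum is zero. Only the edges leaving $u$ enter the maximum, whereas the corresponding bound for cycles in \cite{BW} involves all edges incident to $u$.

Theorems \ref{thm:rooted} and \ref{thm:cycle} have the optimal leading constant only when the digraph has a decomposition into fairly short cycles. We believe that this assumption is unnecessary, but we were not able to remove it.

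\begin{conjecture}
Every Eulerian digraph with $n$ vertices and $m>0$ edges contains a cycle of length at least $m/(n-1)$.
\end{conjecture}

In the connected case, this would give a path of length at least $m/(n-1)-1$ from every vertex. For this weaker statement, the only loss in our argument is the single edge through which the search first reaches each vertex. When that edge lies on a long cycle of the decomposition, its share can be the whole length of the cycle.

\end{document}
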